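\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Prob}[1]{\mathrm{Prob}\left[#1\right]}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\title{Typical complete simple games, and the\\
$0/1$-vectors on the Erd\H{o}s--Moser hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $r(n)$ be the number of regular Boolean functions of $n$ variables, and let
$w_n$ be the number of $0/1$-vectors on the hyperplane
$x_1+2x_2+\dots+nx_n=\lfloor n(n+1)/4\rfloor$.
(So $r(n)-2$ counts the complete simple games with $n$ players.)

We prove that $\log_2 r(n)$ and $w_n$ agree to all orders in $1/n$:
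$\log_2 r(n)=w_n+O(2^n\exp(-n^{1/10}))$.

We also determine the typical structure. Outside the one or two middle levels,
almost every complete simple game coincides with the majority game with weights
$1,2,\dots,n$ on all but an $\exp(-n^{1/10})$ fraction of the coalitions.
\end{abstract}

\section{Introduction}

Complete simple games are the yes--no voting rules in which the players can be
ranked by their power. They include all weighted voting rules. They also occur
as regular Boolean functions in threshold logic, and as shifted complexes in
extremal set theory. Their numbers are known only for very few players (see
Kurz \& Tautenhahn \cite{KT}).

Call a function $\chi:2^{[n]}\to\{0,1\}$ \emph{regular} if its value never
decreases when we add an element to a set, or replace an element by a larger
one. The sets $x$ with $\chi(x)=1$ are \emph{winning}, and the others are
\emph{losing}. Let $r(n)$ be the number of regular functions. The non-constant
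ones represent the isomorphism classes of complete simple games, so Dedekind's
problem for these games reads as follows.
\begin{itemize}
\item How large is $r(n)$?
\end{itemize}
The natural candidate for an answer comes from the Littlewood--Offord problem
with distinct coefficients, which is due to Erd\H{o}s and Moser. Put
\[
N:=\frac{n(n+1)}2,\qquad \rk(x):=\sum_{j\in x}j,\qquad
L_k:=\{x\subseteq[n]:\rk(x)=k\},
\]
and let
\[
w_n\ :=\ |L_{\lfloor N/2\rfloor}|\ =\ \sqrt{6/\pi}\;2^n n^{-3/2}\,(1+o(1)).
\]
We may declare everything above the level $L_{\lfloor N/2\rfloor}$ winning and
everything below it losing, and choose the values on this level freely. Hence
$r(n)\ge 2^{w_n}$; a lower bound of this order goes back to Peled \& Simeone
\cite{PS}. In the other direction, Stanley \cite{Sta} proved that $w_n$ is the
width of the underlying poset (see also Proctor \cite{Pro}, and Krohn \&
Sudh\"olter \cite{KS} for the connection with games). With Dilworth's theorem
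this gives $\log_2 r(n)=O(w_n\log n)$. We know of no published upper bound of
smaller order.

For monotone Boolean functions, Kleitman \cite{Kle} showed that the
corresponding lower bound has the right logarithm up to a factor $1+o(1)$.
Korshunov \cite{Kor} and Sapozhenko \cite{Sap89} went much further, and
located almost all monotone functions at the middle levels of the cube. This
leads to a finer question.
\begin{itemize}
\item By how much does $\log_2 r(n)$ exceed $w_n$, and does a random regular
function switch from losing to winning exactly at the middle level?
\end{itemize}
An estimate with relative error $o(1)$ cannot decide this, since any level
within distance $o(n^{3/2})$ of the middle has $(1-o(1))w_n$ elements. To
single out the middle level one has to see relative differences of order
$n^{-3}$. Our estimate is more precise than any power of $1/n$.

\begin{theorem}\label{th1}
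For all large $n$,
\[
w_n\ \le\ \log_2 r(n)\ \le\ w_n+2^n\exp(-n^{1/10}).
\]
\end{theorem}

The \emph{middle levels} are $L_{\lfloor N/2\rfloor}$ and
$L_{\lceil N/2\rceil}$. They coincide if $n\equiv0,3\pmod 4$.

\begin{theorem}\label{th2}
Let $\chi$ be a uniformly random regular function of $n$ variables. With
probability $1-\exp(-2^{n-o(n)})$, at most $2^n\exp(-n^{1/10})$ sets $x$
outside the middle levels violate the rule
\[
\chi(x)=1\iff \rk(x)>N/2 .
\]
\end{theorem}

A function is \emph{self-dual} if it takes different values on complementary
sets. Self-dual regular functions are the complete constant-sum games, and they
also arise in the classification of polygon spaces (see Hausmann \cite{Hau}).

\begin{corollary}\label{cor}
For $n\equiv 0,3\pmod4$, the binary logarithm of the number of self-dual
regular functions of $n$ variables is $w_n/2+O(2^n\exp(-n^{1/10}))$.
\end{corollary}

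The closest earlier work concerns antichains in products of chains
\cite{FRT,JPS,Grid1,Grid2}. These posets have the normalized matching
property: the covering relations can be weighted so that the sum of the upward
weights, and likewise the sum of the downward weights, is constant on each
level. We do not know whether our poset has this property. Its degrees
fluctuate by a factor $1\pm n^{-1/2}$, which is far too much for the precision
that we need. The main new step is to construct weights of the right size whose
sums are constant on levels up to an error $\exp(-2n^{1/10})$ on average. We
start from the coefficients of the $\mathfrak{sl}_2$-action in \cite{Pro} and
correct them by low-degree polynomials.

The counting then follows Sapozhenko's container method \cite{Sap87,Sap89}.
From it we take the removal of one level at a time (see also \cite{JMP}), and
the final case distinction (see Galvin \cite{Gal}). The pruning procedure is in
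the manner of Kleitman \& Winston \cite{KW}. Our first approximation comes from
a random forest, so that no global expansion estimate is required.

Section~\ref{sec:weights} constructs the weights. Theorem~\ref{th1} is proved
in Section~\ref{sec:proof}, and Theorem~\ref{th2} and Corollary~\ref{cor} in
Section~\ref{sec:typical}. Section~\ref{sec:small} compares the result with the
known values for $n\le9$.

\medskip
\noindent{\bf Some definitions.}\\
A move of \emph{type $0$} adds the element $1$ to a set that does not contain
it. For $1\le i<n$, a move of \emph{type $i$} replaces $i$ by $i+1$ in a set
that contains $i$ but not $i+1$. Every move raises the rank by one. The moves
are the \emph{edges} of a graded poset $M(n)$ on $2^{[n]}$, and each set lies on
at most $n$ edges. Complementation reverses the order and exchanges $L_k$ with
$L_{N-k}$. The regular functions are the indicator functions of the up-sets of
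$M(n)$. Passing to minimal elements, we see that $r(n)$ is the number of
antichains of $M(n)$.

For $A\subseteq L_k$, the \emph{shadow} $\partial A$ is the set of neighbours
of $A$ in $L_{k-1}$. Edges of the types $1\le i\le n/2$ are called
\emph{heavy}. We write
\[
m:=\lfloor N/2\rfloor,\qquad m':=\lceil N/2\rceil,\qquad
\tau:=\big\lceil 2^n\exp(-2n^{1/10})\big\rceil .
\]
Throughout, $n$ is large. The letters $c$ and $C$ denote positive absolute
constants that may change from line to line.

\section{The normalized matching lemma}
\label{sec:weights}

We first record how the sizes of consecutive levels compare.

\begin{lemma}\label{lem:levels}
If $k>m'$ and $|L_k|>\tau$, then $|L_k|\le(1-n^{-3})\,|L_{k-1}|$.
\end{lemma}

\begin{proof}
Put $y:=k-(N+1)/2\ge\frac12$ and $\sigma^2:=\frac14\sum_j j^2\sim n^3/12$. By
Hoeffding's inequality, $|L_k|>\tau$ implies $y\le n^{7/4}$. Let $x$ contain
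each $j$ independently with probability $p_j=e^{\beta j}/(1+e^{\beta j})$,
where $\beta>0$ is chosen so that $E[\rk(x)]=k-\frac12$. This means
$\frac12\sum_j j\tanh(\beta j/2)=y$, so $\beta n=o(1)$ and
$\beta=(1+o(1))y/\sigma^2\ge5n^{-3}$.

Let $\psi$ be the characteristic function of $\rk(x)-k+\frac12$. For
$|z|\le\pi$ we have
\[
|\psi(z)|\le\exp\Big(-c\sum_j\sin^2(jz/2)\Big)\le\exp\big(-c\min\{n^3z^2,n\}\big).
\]
The function $\arg(1-p+pe^{iv})-pv$ is analytic for $|p-\frac12|\le\frac14$ and
$|v|\le1$. It vanishes for $p=\frac12$, and it vanishes to third order at
$v=0$. Hence it is $O(|p-\frac12||v|^3)$, and
$|\arg\psi(z)|\le C\beta n^5|z|^3$ for $|z|\le1/n$.

Put $P_l:=\Prob{\rk(x)=l}$. Fourier inversion, the central limit theorem and
dominated convergence give $P_k\sim1/(\sigma\sqrt{2\pi})$. Moreover,
\[
|P_{k-1}-P_k|
=\frac1\pi\Big|\int_{-\pi}^{\pi}\operatorname{Im}\psi(z)\,\sin(z/2)\,dz\Big|
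\le C\beta n^{5}n^{-15/2}+Ce^{-cn}\le\frac{C\beta}{n}\,P_k .
\]
Thus $|L_{k-1}|/|L_k|=e^\beta P_{k-1}/P_k=e^{(1+o(1))\beta}$, and the claim
follows.
\end{proof}

The same inversion with $\beta=0$ gives the well-known asymptotic formula for
$w_n$ quoted above.

Given weights on the edges, let $W^+(x)$ and $W^-(x)$ be the total weights of
the edges that lead up and down from $x$. Let $u_k$ and $d_k$ be their averages
over $L_k$. The rest of this section proves the following lemma.

\begin{lemma}[Approximate normalized matching]\label{lem:nm}
The edges of $M(n)$ can be given weights in $[0,n^2]$ such that each heavy edge
has weight at least $n^2/8$, and
\[
\sum_{k}\sum_{x\in L_k}\big(|W^+(x)-u_k|+|W^-(x)-d_k|\big)\ \le\ \tau .
\]
\end{lemma}

We encode $x$ by the signs $s_j=1$ for $j\in x$ and $s_j=-1$ for $j\notin x$,
and we put $s_0:=0$. Functions of $x$ are multilinear polynomials, with
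monomials $s_R=\prod_{j\in R}s_j$ for $R\subseteq[n]$. The norm $\nm{\cdot}$ is
the $L^2$-norm for the uniform distribution, in which the monomials are
orthonormal. Let
\[
\omega:=\Big(\sum_j j^2\Big)^{1/2},\qquad \theta_j:=j/\omega,\qquad
\eta:=\sum_j\theta_js_j .
\]
Then $\omega\ge n^{3/2}/\sqrt3$, the vector $\theta$ is a unit vector with
entries at most $\theta_n\le\sqrt{3/n}$, and $\eta$ is a function of the rank.

A \emph{weighting} is a tuple $W=(W_0,\dots,W_{n-1})$ of real functions such
that $W_i$ does not depend on $s_i$ or $s_{i+1}$. It gives the weight $W_i(x)$
to an edge of type $i\ge1$ at $x$, and the weight $W_0(x)/2$ to the edge of
type $0$ at $x$. The two ends of an edge then agree on its weight, and
\begin{align*}
T(W)&:=2(W^-+W^+)=\sum_{i=0}^{n-1}W_i\,(1-s_is_{i+1}),\\
D(W)&:=2(W^--W^+)=\sum_{i=0}^{n-1}W_i\,(s_{i+1}-s_i).
\end{align*}
We want both $T(W)$ and $D(W)$ to be close to functions of the rank.

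It is easier to work with the edges of the cube, along which the rank jumps. A
\emph{field} is a tuple $V=(V_1,\dots,V_n)$ of functions such that $V_a$ does
not depend on $s_a$. We put $\nm V^2:=\sum_a\nm{V_a}^2$. The degree of a field
or weighting is the largest degree of a component. The next lemma simulates a
field by a weighting.

\begin{lemma}\label{lem:sim}
Let $V$ be a field of degree at most $\kappa$, where $\kappa\ge1$. There is a
weighting $W$ of degree at most $\kappa$ with
\[
D(W)=\sum_a s_aV_a,\qquad
\Big\|T(W)-\sum_a aV_a\Big\|\le C\kappa^{3/2}n\nm V,\qquad
\nm{W_i}\le(\kappa+1)\Big\|\sum_{a>i}V_a\Big\| .
\]
\end{lemma}

\begin{proof}
Let $0\le i<n$, and let $R\subseteq[n]$ omit some $a\in[n]$ with $a>i$. Let $j$
be the largest integer $\le i$ outside $R$, and let $j'$ be the smallest
integer $>i$ outside $R$. Define a linear map by
\[
\Lambda_i s_R:=
\begin{cases}
0&\text{if } j=0<i,\\
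s_{(R\cup\{j,j'\})\setminus\{i,i+1\}}&\text{otherwise.}
\end{cases}
\]
It preserves degrees. We can recover $R$ from a nonzero image together with $j$
and $j'$, and for $|R|\le\kappa$ there are at most $(\kappa+1)^2$ possible
pairs $(j,j')$. So $\Lambda_i$ has norm at most $\kappa+1$ on polynomials of
degree at most $\kappa$. Put
\[
U_i:=\sum_{a>i}V_a,\qquad W_i:=\Lambda_iU_i .
\]
This is a weighting, and it satisfies the third assertion.

For the first assertion it suffices, by linearity, to show that
\begin{equation}\label{eq:tele}
\sum_{i<a}(\Lambda_is_R)(s_{i+1}-s_i)=s_as_R\qquad\text{for }a\in[n]\setminus R .
\end{equation}
Let $j<j'$ be consecutive elements of $\{0,\dots,a\}\setminus R$, and let
$B=R\cup\{j,j'\}$. If $j\ge1$, the terms with $j\le i<j'$ are
$s_{B\setminus\{i\}}-s_{B\setminus\{i+1\}}$, and they add up to
$s_R(s_{j'}-s_j)$. If $j=0$, only the term $i=0$ survives. It equals
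$s_Rs_{j'}$, which is again $s_R(s_{j'}-s_j)$. Summing over the consecutive
pairs gives \eqref{eq:tele}.

Finally, $T(W)-\sum_aaV_a=\sum_iF_i$, where $F_i:=W_i(1-s_is_{i+1})-U_i$. If
$R$ avoids $i$ and $i+1$, then $\Lambda_is_R=s_R$. Otherwise $\Lambda_is_R$ is
zero or contains $s_{i-1}$ or $s_{i+2}$. Hence every monomial of $F_i$ contains
one of $s_{i-1},s_i,s_{i+1},s_{i+2}$. Its degree is at most $\kappa+2$, so it
occurs in at most $4(\kappa+2)$ of the $F_i$. Since
$\nm{F_i}\le(2\kappa+3)\sqrt n\,\nm V$, we get
\[
\Big\|\sum_iF_i\Big\|^2\le4(\kappa+2)\sum_i\nm{F_i}^2\le C\kappa^3n^2\nm V^2.\qedhere
\]
\end{proof}

For fields, the two equations can be solved approximately, up to a function of
the rank.

\begin{lemma}\label{lem:solve}
Let $f$ and $g$ have degree at most $\kappa$, where $1\le\kappa\le2n^{1/10}$,
and put $\varepsilon:=\nm f+\nm g$. There are a field $V$ of degree at most
$\kappa$ with $\nm V\le C\sqrt\kappa\,\varepsilon$, and a univariate polynomial
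$p$ of degree at most $\kappa+1$, such that
\[
\Big\|\sum_a\theta_aV_a-f\Big\|+\Big\|\sum_as_aV_a-g-p(\eta)\Big\|
\ \le\ C\kappa^2n^{-1/2}\varepsilon .
\]
\end{lemma}

\begin{proof}
Let $V^0_a$ be $\theta_a$ times the sum of the terms of $f$ that do not contain
$s_a$. Then $\nm{V^0}\le\nm f$. In $\sum_a\theta_aV_a^0$ the coefficient of
$s_R$ in $f$ is multiplied by $1-\sum_{a\in R}\theta_a^2$, so
$\nm{\sum_a\theta_aV^0_a-f}\le3\kappa\varepsilon/n$. The polynomial
$g':=g-\sum_as_aV^0_a$ has degree at most $\kappa+1$ and norm at most
$C\sqrt\kappa\,\varepsilon$. Its constant term can be absorbed into $p$. For
its homogeneous part $g_l$ of degree $l\ge1$, we will find a field $V^l$,
homogeneous of degree $l-1$, and a polynomial $\pi_l$ of degree at most $l$ with
\begin{equation}\label{eq:hom}
\nm{V^l}\le\nm{g_l},\quad
\Big\|\sum_a\theta_aV^l_a\Big\|\le l\theta_n\nm{g_l},\quad
\Big\|g_l-\sum_as_aV^l_a-\pi_l(\eta)\Big\|\le\frac{Cl^2}{n}\nm{g_l}.
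\end{equation}
Then $V=V^0+\sum_{l\ge1}V^l$ has the required properties. Indeed, the first two
quantities in \eqref{eq:hom} add orthogonally, and the third adds up to at most
$C\kappa^{5/2}\nm{g'}/n\le C\kappa^3\varepsilon/n$.

For a tensor $H\in(\mathbb R^n)^{\otimes l}$ with Euclidean norm $|H|$, let
\[
[H]:=\sum_{a_1,\dots,a_l\text{ distinct}}H(a_1,\dots,a_l)\,s_{a_1}\cdots s_{a_l},
\qquad\text{so that}\qquad \nm{[H]}\le\sqrt{l!}\,|H| .
\]
Write $g_l=[K]$, where $K$ is symmetric and vanishes on tuples with a repeated
index. Then $|K|=\nm{g_l}/\sqrt{l!}$. Splitting one tensor factor after the
other into $\mathbb R\theta\oplus\theta^\perp$, we obtain an orthogonal
decomposition $K=\gamma\theta^{\otimes l}+H_1+\dots+H_l$, where $H_j$ is
orthogonal to $\theta$ in its $j$-th factor. Move that factor to the first
place, and let $H$ be the sum of the resulting $l$ tensors. Then
\[
g_l=\gamma\,[\theta^{\otimes l}]+[H],\qquad|\gamma|\le|K|,\qquad
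|H|\le\sqrt l\,|K|,\qquad\sum_a\theta_aH(a,\cdot)=0 .
\]
Let $V^l_a$ be the sum of $H(a,a_2,\dots,a_l)s_{a_2}\cdots s_{a_l}$ over all
tuples for which $a,a_2,\dots,a_l$ are distinct. Then $\sum_as_aV^l_a=[H]$ and
$\nm{V^l}^2\le(l-1)!\,|H|^2\le\nm{g_l}^2$. Also
$\sum_a\theta_aV^l_a=[H']$, where
\[
H'(a_2,\dots,a_l)=-\sum_{j=2}^l\theta_{a_j}H(a_j,a_2,\dots,a_l).
\]
Since $|H'|\le l\theta_n|H|$, the first two bounds in \eqref{eq:hom} hold.

We have $[\theta^{\otimes l}]=l!\,e_l$, where $e_l$ is the $l$-th elementary
symmetric function of $\theta_1s_1,\dots,\theta_ns_n$. So for the third bound
it remains to approximate $e_l$ by a polynomial in $\eta$, with error at most
$Cl^2/(n\sqrt{l!})$. Let $\mu_j:=\sum_a(\theta_as_a)^j$. For even $j$ this is a
constant. For odd $j$ it is a linear form of norm at most $\theta_n^{j-1}$, and
$\mu_1=\eta$. By Newton's identities, the coefficient $q_l$ of $z^l$ in
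\[
\Big(\sum_ie_iz^i\Big)\exp\Big(-\sum_{j\ge3\text{ odd}}\frac{\mu_jz^j}{j}\Big)
=\exp\Big(\eta z-\sum_{j\ge2\text{ even}}\frac{\mu_jz^j}{j}\Big)
\]
is a polynomial of degree $l$ in $\eta$. Multiplication by a linear form $\mu$
has norm at most $2\sqrt l\,\nm\mu$ on polynomials of degree less than $l$;
to see this, apply the Cauchy--Schwarz inequality separately to the parts that
raise and that lower the degree. Moreover,
$\nm{e_{l-i}}\le1/\sqrt{(l-i)!}\le l^{i/2}/\sqrt{l!}$. Expanding the left-hand
side, we find
\[
\sqrt{l!}\,\nm{q_l-e_l}\ \le\
\exp\Big(\sum_{j\ge3}2\sqrt l\;l^{j/2}\theta_n^{j-1}\Big)-1\ \le\ \frac{Cl^2}{n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nm}]
We begin with the constant weighting
\[
W^{(0)}_i=c_i:=\sum_{j>i}j,\qquad\text{where}\qquad \frac{n(n-i)}2\le c_i\le N .
\]
It satisfies $D(W^{(0)})=\omega\eta$ and $T(W^{(0)})/\omega=\omega-f_0$, where
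\[
f_0:=\sum_{j=1}^{n-1}b_js_js_{j+1},\qquad b_j:=c_j/\omega=O(\sqrt n),\qquad
\nm{f_0}=O(n).
\]
For $1\le\nu\le\nu^*:=\lfloor n^{1/10}\rfloor$ we will add a weighting
$W^{(\nu)}$ of degree at most $2\nu$ with
\begin{equation}\label{eq:size}
\nm{W^{(\nu)}_i}\le n^{-\nu/5}c_i\qquad\text{for all }i .
\end{equation}
We maintain that $W=W^{(0)}+\dots+W^{(\nu)}$ makes both $T(W)/\omega+f_\nu$ and
$D(W)+g_\nu$ functions of the rank. Here $f_\nu$ and $g_\nu$ are polynomials of
degree at most $2\nu+2$ with
\begin{equation}\label{eq:defect}
\varepsilon_\nu:=\nm{f_\nu}+\nm{g_\nu}\le C_0\,n^{1/2-(\nu-1)/4},
\end{equation}
for a fixed constant $C_0$.

The first correction is given explicitly, because $c_i$ is small for $i$ close
to $n$. With $b_n:=0$, put
\[
V_a:=\theta_a\sum_{j\notin\{a-1,a\}}b_js_js_{j+1}
\ -\ b_as_{a+1}\sum_{j\notin\{a,a+1\}}\theta_js_j .
\]
This is a field of degree $2$ with $\sum_as_aV_a=0$ and $\nm{V_a}=O(\sqrt n)$.
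The quadratic polynomial $\sum_a\theta_aV_a-f_0$ has all its coefficients of
size $O(n^{-1/2})$, so its norm is $O(\sqrt n)$. Let $W^{(1)}$ be the weighting
from Lemma~\ref{lem:sim}. Then
$\nm{W^{(1)}_i}=O((n-i)\sqrt n)=O(c_i/\sqrt n)$. We can take $g_1=0$ and
$f_1=f_0-T(W^{(1)})/\omega$, which has norm $O(\sqrt n)$. So \eqref{eq:size}
and \eqref{eq:defect} hold for $\nu=1$.

For $\nu\ge2$, apply Lemma~\ref{lem:solve} to $f_{\nu-1}$ and $g_{\nu-1}$ with
$\kappa=2\nu$, and let $W^{(\nu)}$ simulate the resulting field. Put
\[
f_\nu:=f_{\nu-1}-T(W^{(\nu)})/\omega,\qquad
g_\nu:=g_{\nu-1}+p(\eta)-D(W^{(\nu)}).
\]
The two lemmas give
$\varepsilon_\nu\le C\nu^2n^{-1/2}\varepsilon_{\nu-1}\le n^{-1/4}\varepsilon_{\nu-1}$,
and
\[
\frac{\nm{W^{(\nu)}_i}}{c_i}
\le\frac{C\nu^{3/2}\sqrt{n-i}\;\varepsilon_{\nu-1}}{n(n-i)}
\le C\nu^{3/2}n^{-\nu/4}\le n^{-\nu/5}.
\]
This completes the induction.

Now let $W=W^{(0)}+\dots+W^{(\nu^*)}$ and $\xi_i:=W_i/c_i-1$. Bonami's
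inequality \cite[Theorem~9.21]{OD} states that
$\nm F_{L^q}\le(q-1)^{\kappa/2}\nm F$ for $q\ge2$ and every $F$ of degree at
most $\kappa$. For $q=n^{1/5}/10$, together with \eqref{eq:size}, it yields
$\nm{\xi_i}_{L^q}\le\sum_{\nu\ge1}10^{-\nu}=1/9$. Therefore
\[
E\big[\,|\xi_i|\,\mathbf 1_{|\xi_i|>1/2}\,\big]\le E\big[(2|\xi_i|)^q\big]\le(2/9)^q .
\]
Replace $W_i$ by $c_i$ wherever $|\xi_i|>\frac12$. The result is still a
weighting, and now $c_i/2\le W_i\le3c_i/2$ everywhere. This gives the asserted
bounds for the weights. The functions $W^+$ and $W^-$ are within $L^1$-distance
\[
O\big(\omega\varepsilon_{\nu^*}+n^3(2/9)^q\big)=o\big(\exp(-2n^{1/10})\big)
\]
of functions of the rank. Replacing those functions by the level averages at
most doubles the distance.
\end{proof}

\section{Proof of Theorem \ref{th1}}
\label{sec:proof}

We bound a weighted count of antichains, which will also serve for
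Theorem~\ref{th2}. Let $\lambda:=2^{1/n^4}$. Put $\lambda_k:=1$ for
$k\in\{m,m'\}$, and $\lambda_k:=\lambda$ for all other $k$. The weight of an
antichain $\cA$ is $\prod_{x\in\cA}\lambda_{\rk(x)}$. For $a\le m\le b$, let
$\Xi[a,b]$ be the total weight of the antichains in $L_a\cup\dots\cup L_b$. We
will show that for every $k>m$
\begin{eqnarray}
|A| & \le & |\partial A|+\tau\qquad\text{for all }A\subseteq L_k, \label{eq:hall}\\
Z_k\ :=\ \sum_{A\subseteq L_k}\lambda_k^{|A|}\,2^{-|\partial A|} & \le & 4^\tau, \label{eq:Z}
\end{eqnarray}
and from this that
\begin{equation}\label{eq:Xi}
\Xi[0,N]\ \le\ 2^{w_n}\,4^{N\tau}.
\end{equation}

Both \eqref{eq:hall} and \eqref{eq:Z} are trivial if $|L_k|\le\tau$. So fix
$k>m$ with $|L_k|>\tau$, and consider the bipartite graph between $X:=L_k$ and
$Y:=L_{k-1}$, with the weights of Lemma~\ref{lem:nm}. Write $d:=d_k$ and
$u:=u_{k-1}$. Counting the total weight in two ways gives $d|X|=u|Y|$. If
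$k=m'$, then $N$ is odd and $u=d$ by symmetry. If $k>m'$, then
$u\le(1-n^{-3})d$ by Lemma~\ref{lem:levels}.

Call a set \emph{good} if, for each parity, it has at least $n/20$ upward and
at least $n/20$ downward heavy edges whose type has that parity. For a uniformly
random set, each of these four numbers is binomial with mean $(1+o(1))n/16$. So
at most $2^ne^{-cn}\le\tau/2$ sets are not good. In particular, at least half
of $X$ is good, and
\[
n^3/160\ \le\ d\ \le\ n^3 .
\]
Write $W(\cdot,\cdot)$ for the total weight of the edges between two sets. For
$S\subseteq X$ and $F\subseteq Y$, Lemma~\ref{lem:nm} implies
\begin{equation}\label{eq:balance}
\big|\,d|S|-u|F|-W(S,Y\setminus F)+W(X\setminus S,F)\,\big|\ \le\ \tau .
\end{equation}

For $A\subseteq X$ we use the notation
\[
G:=\partial A,\qquad \bar A:=\{x\in X:\partial\{x\}\subseteq G\},\qquad
t:=|G|-|\bar A|+2\tau,\qquad I:=\bar A\cup(Y\setminus G).
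\]
The set $I$ is independent. We call the edges between $X\setminus\bar A$ and
$G$ the \emph{boundary edges}. They are exactly the edges with both ends
outside $I$, and also exactly the edges with just one end in $\bar A\cup G$.
Applying \eqref{eq:balance} to $(\bar A,G)$ gives
\[
W(X\setminus\bar A,G)+(d-u)|G|\ \le\ d\,(t-\tau).
\]
Hence $t\ge\tau$, which proves \eqref{eq:hall}. It also follows that there are
at most $8nt$ heavy boundary edges. If $k>m'$, then $|G|\le n^3t$ and so
$|A|\le2n^3t$. Thus in all cases
\begin{equation}\label{eq:lambda}
\lambda_k^{|A|}\ \le\ 2^{2t/n}.
\end{equation}

We prove \eqref{eq:Z} in three steps. The first two approximate $I$ from a
short description, and the third counts the sets $A$ with a given
approximation.

\begin{enumerate}
\item \emph{A random forest.}
Direct each heavy edge between $X$ and $Y$ towards the end that has more odd
elements. This orientation is acyclic, and every good vertex has at least
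$n/20$ out-neighbours. Let $\Gamma\subseteq X\cup Y$ contain each vertex
independently with probability $n^{-1/2}$. Each good vertex that has
out-neighbours in $\Gamma$ chooses one of them uniformly at random as its
\emph{parent}. All other vertices are \emph{roots}.

Given $A$, let $\varphi$ be the indicator function of $\bar A\cup G$. Let
$\varphi^*(v)$ be the value of $\varphi$ at the parent of $v$, or $0$ if $v$ is
a root. Call $v$ \emph{marked} if $\varphi(v)\ne\varphi^*(v)$. By symmetry, a
given out-neighbour becomes the parent of $v$ with probability at most $20/n$.
So the expected number of marked vertices is at most
\[
8nt\cdot\frac{20}{n}+\frac\tau2+2^n(1-n^{-1/2})^{n/20}\ \le\ 161\,t .
\]
Whether $v$ is marked is independent of whether $v\in\Gamma$. By Markov's
inequality, with probability at least $\frac12$ there are at most $644t$ marked
vertices, of which at most $644t/\sqrt n$ lie in $\Gamma$. There are at most
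$2^{2^n}$ sets $A$. By a union bound we can therefore fix a list of $2^n+1$
forests, each with its set $\Gamma$, such that for every $A$ one of them
satisfies both bounds.

All parents lie in $\Gamma$. Hence the forest and the marked vertices
\emph{in $\Gamma$} determine $\varphi$ on $\Gamma$, and so they determine
$\varphi^*$ everywhere. They thus determine the set
\[
I_0:=\{x\in X:\varphi^*(x)=1\}\cup\{y\in Y:\varphi^*(y)=0\},
\]
which differs from $I$ in at most $644t$ vertices.

\item \emph{Pruning.}
To \emph{prune} a vertex set $J$ means the following. As long as some vertex of
$I$ has at least $\sqrt n$ neighbours in the current set, record this vertex
and delete its neighbours. No vertex of $I$ is ever deleted, so at most
$|J\setminus I|/\sqrt n$ vertices are recorded. The result is determined by $J$
and the set of recorded vertices.

Prune $I_0$ to obtain $I_1$. Let $J_0$ be the set of all vertices with fewer
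than $\sqrt n$ neighbours in $I_1$, so that $I\subseteq J_0$. A good vertex in
$J_0\setminus I$ has at least $n/10-\sqrt n\ge n/20$ heavy edges to vertices
outside $I_1$. Each of these is a boundary edge or ends in
$I\setminus I_1=I\setminus I_0$. Therefore
\[
|J_0\setminus I|\ \le\ \frac\tau2+\frac{20}{n}\,(16nt+644nt)\ \le\ Ct .
\]
Prune $J_0$ to obtain $J_1$, and let $J$ be the set of vertices of $J_1$ with
fewer than $\sqrt n$ neighbours in $J_1$. Then $I\subseteq J\subseteq J_0$.
Every edge inside $J$ has an end in $J\setminus I$, so there are at most
$Ct\sqrt n$ such edges, of total weight at most $Ctn^{5/2}$. Put $S:=J\cap X$
and $F:=Y\setminus J$. Using \eqref{eq:balance}, $u\le d$ and $d\ge n^3/160$,
we obtain
\begin{equation}\label{eq:SF}
\bar A\subseteq S,\quad F\subseteq G,\quad
|S\setminus\bar A|+|G\setminus F|\le Ct,\quad |S|\le|F|+\frac{Ct}{\sqrt n}.
\end{equation}

The pair $(S,F)$ is determined by a forest from the list and three vertex sets
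of size at most $b:=Ct/\sqrt n$. Since $\tau\le t\le2^n+2\tau$, the number of
such vertex sets is at most $(e2^n/b)^b\le2^{Ctn^{-2/5}}$. So for each $t$ at
most $2^{Ctn^{-2/5}}$ pairs $(S,F)$ occur.

\item \emph{Counting.}
Fix $t$, the size $g=|G|$, and a pair $(S,F)$ that belongs to at least one $A$
with these parameters. Let $\delta:=1/(4\log_2n)$.

If $g-|F|\ge\delta t$, then $|S|\le g-\delta t/2$ by \eqref{eq:SF}. So there
are at most $2^{g-\delta t/2}$ choices for $A\subseteq S$.

Otherwise $G\setminus F$ is a subset of $\partial S\setminus F$ with fewer than
$\delta t$ elements, and
\[
|\partial S\setminus F|\ \le\ |G\setminus F|+n\,|S\setminus\bar A|\ \le\ Cnt .
\]
This leaves at most $(eCn/\delta)^{\delta t}\le2^{t/2}$ choices for $G$. The
set $G$ determines $\bar A$, which has $g-t+2\tau$ elements. So there are at
most $2^{g+2\tau-t/2}$ choices for $A$.

In both cases the number of sets $A$ is at most $2^{g+2\tau-\delta t/2}$. We
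sum over the at most $2^n+1$ values of $g$, over the pairs $(S,F)$, and over
$t$. With \eqref{eq:lambda} this gives \eqref{eq:Z}:
\[
Z_k\ \le\ \sum_{t\ge\tau}(2^n+1)\,2^{Ctn^{-2/5}}\,2^{2t/n}\,2^{2\tau-\delta t/2}
\ \le\ 4^\tau\sum_{t\ge\tau}2^{-\delta t/3}\ \le\ 4^\tau .
\]
\end{enumerate}

It remains to remove the levels one at a time. Let $a\le m<b$, and fix
$A\subseteq L_b$. Consider an antichain $A\cup\cA'$ with
$\cA'\subseteq L_a\cup\dots\cup L_{b-1}$. No member of $\cA'$ lies in or below
$\partial A$. So $\cA'\cup B$ is an antichain for every
$B\subseteq\partial A$, and its weight is at least that of $\cA'$. The map
$(\cA',B)\mapsto\cA'\cup B$ is injective. Hence the antichains that meet $L_b$
in $A$ have total weight at most
$\lambda_b^{|A|}2^{-|\partial A|}\,\Xi[a,b-1]$, and
\[
\Xi[a,b]\ \le\ Z_b\,\Xi[a,b-1].
\]
By complementation, the same argument gives
$\Xi[a,m]\le Z_{N-a}\,\Xi[a+1,m]$ for $a<m$. Since $\Xi[m,m]=2^{w_n}$, this
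proves \eqref{eq:Xi}. Thus
\[
w_n\ \le\ \log_2r(n)\ \le\ \log_2\Xi[0,N]\ \le\ w_n+2N\tau\ \le\ w_n+2^n\exp(-n^{1/10}),
\]
which is Theorem~\ref{th1}. \hfill$\Box$

\section{Proofs of Theorem \ref{th2} and Corollary \ref{cor}}
\label{sec:typical}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $\cA$ be the antichain of minimal winning sets of $\chi$ in $M(n)$. It is
uniformly distributed. Let $\cO$ be its part outside the middle levels, and let
$G(\cO)$ be the set of members of $L_m$ that lie above a member of $\cO$. Put
$h:=n^7\tau$. We show that $\cO$ is small, then that $G(\cO)$ is small, and
finally that few sets below the middle are winning.
\begin{itemize}
\item By \eqref{eq:Xi}, $E[\lambda^{|\cO|}]=\Xi[0,N]/r(n)\le4^{N\tau}$. Hence
\[
\Prob{|\cO|>h}\ \le\ 2^{2N\tau-h/n^4}\ \le\ 2^{-\tau}.
\]

\item Fix a possible value $\cO_0$ of $\cO$. If $\cA$ has $\cO=\cO_0$, then no
member of $\cA\setminus\cO_0$ lies in or above $G(\cO_0)$. So
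$(\cA\setminus\cO_0)\cup B$ is an antichain for every $B\subseteq G(\cO_0)$,
and it determines both $\cA$ and $B$. This shows that
$\Prob{\cO=\cO_0}\le2^{-|G(\cO_0)|}$. There are at most $2^{(n+1)h}$ sets
$\cO_0$ of size at most $h$. Therefore
\[
\Prob{|\cO|\le h\text{ and }|G(\cO)|>(n+2)h}\ \le\ 2^{-h}.
\]

\item For $k<m$, let $B_k$ be the set of winning members of $L_k$, and put
$B_m:=G(\cO)$. Every member of $B_k$ with $k<m$ lies in or above $\cO$, so all
its upper neighbours belong to $B_{k+1}$. Applying \eqref{eq:hall} to the
complements, we get $|B_k|\le|B_{k+1}|+\tau$. So with probability at least
$1-2\cdot2^{-\tau}$, the number of winning sets of rank less than $m$ is at most
\[
N\big((n+2)h+N\tau\big)\ \le\ \tfrac12\,2^n\exp(-n^{1/10}).
\]
\end{itemize}
The map that sends $\chi$ to the function $x\mapsto1-\chi([n]\setminus x)$
permutes the regular functions. Hence the same bound holds for the losing sets
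of rank greater than $m'$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $N=2m$, and $L_m$ consists of $w_n/2$ complementary pairs. Letting one set
from each pair win, together with all sets of higher rank, gives $2^{w_n/2}$
self-dual regular functions.

For the upper bound, fix the family $B$ of winning sets of rank less than $m$
of a self-dual regular function. This fixes all values outside $L_m$. Let $G$
be the set of members of $L_m$ above a member of $B$. These are winning and
their complements are losing, so at most $2^{w_n/2-|G|}$ self-dual regular
functions belong to $B$. On the other hand, we obtain $2^{w_n-|G|}$ regular
functions that belong to $B$ by letting $G$, an arbitrary further subset of
$L_m$, and all sets of higher rank win. Summing over $B$ shows that there are
at most $2^{-w_n/2}r(n)$ self-dual regular functions. Now apply
Theorem~\ref{th1}.
\end{proof}

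\section{Values in small dimensions}
\label{sec:small}

The table lists the known values of $r(n)$ and $w_n$ from \cite{KT}. In this
range $\log_2r(n)$ is still well above $w_n$, although the quotient decreases
from $n=4$ on.
\[
\begin{array}{r|rrrr}
n & r(n) & \log_2r(n) & w_n & \log_2r(n)/w_n\\
\hline
1 & 3 & 1.58 & 1 & 1.58\\
2 & 5 & 2.32 & 1 & 2.32\\
3 & 10 & 3.32 & 2 & 1.66\\
4 & 27 & 4.75 & 2 & 2.38\\
5 & 119 & 6.89 & 3 & 2.30\\
6 & 1173 & 10.20 & 5 & 2.04\\
7 & 44315 & 15.44 & 8 & 1.93\\
8 & 16175190 & 23.95 & 14 & 1.71\\
9 & 284432730176 & 38.05 & 23 & 1.65
\end{array}
\]
The exponent $1/10$ in our theorems has not been optimized. We do not determine
the exact order of $\log_2r(n)-w_n$, and in particular we do not obtain an
asymptotic formula for $r(n)$ itself.

\end{document}
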